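\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathscr C}
\newcommand{\BB}{\mathscr B}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}

\title{\bf A Short Proof of Hypercontractivity for Functional Stochastic
Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Bao, Wang and Yuan that the semigroup
of a dissipative functional stochastic differential equation is
hypercontractive, compact for large time, and exponentially convergent in
entropy, $L^2$ and total variation. The invariant measure and its Gaussian
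tail, the hard part of the earlier proofs, are both obtained from a geometric
series whose terms involve a single solution on a unit time interval.
Hypercontractivity, compactness and the $L^2$ rate then follow from one
pointwise inequality. The proof needs no restriction on the length of the
delay, and it covers the semi-linear model as well.

\medskip\noindent
{\bf AMS subject Classification:} 60H10, 34K50, 47D07.\\
{\bf Keywords:} Hypercontractivity, functional stochastic differential
equation, backward iteration, coupling, exponential ergodicity.
\end{abstract}

\section{Introduction}

Since the work of Nelson \cite{Nelson} and Gross \cite{Gross}, the usual way to
prove that a Markov semigroup is hypercontractive has been through a log-Sobolev
inequality. That inequality fails for functional stochastic differential
equations (FSDEs). Bao, Wang and Yuan \cite{BWY} nevertheless proved
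hypercontractivity for a class of such equations, by means of the Harnack
inequality of \cite{W97}.

Their method requires the invariant measure to have a Gaussian tail in the
uniform norm, and this is where most of the work lies. In \cite{BWY} the moment
$\E\e^{\varepsilon\|X_t\|_\infty^2}$ is bounded uniformly in time. This takes
an approximation of the equation, exponential estimates for running maxima of a
martingale whose bracket grows with the solution, and a closed integral
inequality for the moment. The invariant measure is built separately in a
Wasserstein space. The same estimate is used for neutral equations in
\cite{BY}, while semi-linear equations are treated by Fernique type
inequalities in \cite[Section 3]{BWY} and \cite{BWY2}. The shortest version
that we know of the remaining argument is Wang's criterion
\cite[Theorem 2.1]{W17}. It takes the invariant measure and its Gaussian tail
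as hypotheses, and it does not identify the $L^2$ rate. Its proof uses a
spectral gap estimate for operators with $\|P\|_{2\to4}^4<2$, a density result
from \cite{WY}, Wu's compactness theorem \cite{Wu}, and Riesz--Thorin
interpolation.

Our proof rests on two observations. First, no long-time moment estimate is
needed. Solutions driven by the same noise contract pathwise, so the stationary
segment is dominated by a geometric series of copies of $\|X_1^0\|_\infty$, and
on a unit time interval a crude bound is enough. Second, if one estimates
$P_tf-\mu(f)$ pointwise, rather than $P_tf$, then the $L^2$ rate, compactness
and hypercontractivity can be read off directly. Apart from the well-posedness
of the equation, only textbook tools are used.

\medskip

We keep the setting of \cite{BWY}. Fix $r_0>0$, write $\|\cdot\|_\infty$ for the
uniform norm on $\CC:=C([-r_0,0];\R^d)$, and write $\BB_b(\CC)$ for the bounded
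measurable functions on $\CC$. The segment of a path $X$ at time $t$ is
$X_t:=X(t+\cdot)\in\CC$. We study
\begin{equation}\label{E}
\dd X(t)=\{Z(X(t))+b(X_t)\}\dd t+\sigma\dd B(t),\qquad X_0=\xi\in\CC,
\end{equation}
where $B$ is a $d$-dimensional Brownian motion, $\sigma$ is an invertible
matrix, $Z:\R^d\to\R^d$ is continuous and $b:\CC\to\R^d$ is Lipschitz. The
hypothesis on the drift is that, for some $\lambda_1,\lambda_2\ge0$ and all
$\xi,\eta\in\CC$,
\begin{equation}\label{A}
\begin{split}
&2\langle Z(\xi(0))+b(\xi)-Z(\eta(0))-b(\eta),\,\xi(0)-\eta(0)\rangle\\
&\qquad\le\lambda_2\|\xi-\eta\|_\infty^2-\lambda_1|\xi(0)-\eta(0)|^2.
\end{split}
\end{equation}
Under \eqref{A}, equation \eqref{E} has a pathwise unique global strong
solution $X^\xi$ \cite[Theorem 2.3]{RS}, and hence uniqueness in law holds.
Denote the law of $X_t^\xi$ by $P_t^\xi$ and the Markov semigroup by
$P_tf(\xi):=\E f(X_t^\xi)$. Below, $\|\cdot\|_p$ is the norm of $L^p(\mu)$, and
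$\|m\|_{var}:=\sup_{|f|\le1}|m(f)|$ for a signed measure $m$.

\begin{thm}\label{T1}
Assume \eqref{A}, and let $\lambda>0$ satisfy
\begin{equation}\label{R}
\lambda+\lambda_2\e^{r_0\lambda}\le\lambda_1.
\end{equation}
Then $P_t$ has exactly one invariant probability measure $\mu$, and there are
constants $C,\alpha,t_0>0$ with the following properties.
\begin{enumerate}
\item[$(1)$] $\|P_tf\|_4\le\|f\|_2$ for all $f\in L^2(\mu)$ and $t\ge t_0$.
\item[$(2)$] $P_t$ is compact on $L^2(\mu)$ for $t\ge t_0$, and
$$\mu((P_tf)\log P_tf)\le C\e^{-\alpha t}\mu(f\log f),
\qquad t\ge0,\ f\ge0,\ \mu(f)=1.$$
\item[$(3)$] $\|P_tf-\mu(f)\|_2^2\le C\e^{-\lambda t}\|f\|_2^2$ for all
$f\in L^2(\mu)$ and $t\ge0$.
\item[$(4)$] $\|P_t^\xi-P_t^\eta\|_{var}^2\le
C\e^{-\lambda t}\|\xi-\eta\|_\infty^2$ for all $\xi,\eta\in\CC$ and $t\ge t_0$.
\end{enumerate}
\end{thm}

\paragraph{Remark 1.1}
(1) Theorem \ref{T1} contains \cite[Theorem 1.1]{BWY}, which gives these
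assertions for
$\lambda:=\sup_{s\in[0,\lambda_1]}(s-\lambda_2\e^{r_0s})$ when this number is
positive. Indeed, if the supremum is attained at $s$, then $\lambda\le s$ and
$$\lambda+\lambda_2\e^{r_0\lambda}\le\lambda+\lambda_2\e^{r_0s}=s\le\lambda_1.$$
Moreover, \eqref{R} has a solution $\lambda>0$ whenever $\lambda_1>\lambda_2$,
however large $r_0$ is.

(2) The plan of combining contraction, a change of measure and a Gaussian
moment is that of \cite{W97,BWY,W17}. The individual devices below also have
precedents; our contribution is the shorter route through them.
Lemma \ref{L1} is Halanay's inequality \cite{Hal}. Lemma \ref{L2} uses the
backward iteration of Letac \cite{Letac}; see \cite{DF} for a survey and
\cite{Als} for its use in tail estimates. A related passage from one-step to
stationary Gaussian concentration appears in \cite{DGW}, under a bound that is
uniform in the starting point. Lemma \ref{L3} uses coupling by change of
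measure \cite{ATW}, which was brought to delay equations in \cite{ERS}, with a
singular linear drift as in \cite{W11,WY}. Its fixed-time form \eqref{H0}
already occurs in \cite{BWY}. So does the expansion of a fourth power in step
(c) of the proof of Theorem \ref{T1}, an idea going back to Glimm \cite{Glimm}.
The entropy bound in step (d) is a case of \cite[Proposition 2.3]{W17}, and we
prove it by adapting an argument of Salez \cite{Salez}.

\medskip

When $Z$ and $b$ are controlled separately, the theorem takes the following
form, to be compared with \cite[Corollary 1.2]{BWY}.

\begin{cor}\label{C}
Suppose that $k_1>k_2\ge0$ and that, for all $x,y\in\R^d$ and $\xi,\eta\in\CC$,
$$\langle Z(x)-Z(y),x-y\rangle\le-k_1|x-y|^2,\qquad
|b(\xi)-b(\eta)|\le k_2\|\xi-\eta\|_\infty.$$
Then the conclusions of Theorem $\ref{T1}$ hold with $\lambda=2\gamma$, where
$\gamma>0$ solves $\gamma+k_2\e^{r_0\gamma}=k_1$.
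\end{cor}

The second model of \cite{BWY} is the semi-linear equation
\begin{equation}\label{SL}
\dd X(t)=\Big\{\int_{[-r_0,0]}\nu(\dd\theta)X(t+\theta)+b(X_t)\Big\}\dd t
+\sigma\dd B(t).
\end{equation}
Here $\nu$ is a $d\times d$ matrix of finite signed measures and $b$ has
Lipschitz constant $k_2$. Let $\Gamma$ be the fundamental solution of the linear
part: $\Gamma=0$ on $[-r_0,0)$, $\Gamma(0)=I$, and
$\dd\Gamma(t)=\{\int\nu(\dd\theta)\Gamma(t+\theta)\}\dd t$ for $t\ge0$.

\begin{thm}\label{T2}
Suppose that $\|\Gamma(t)\|\le c_k\e^{-kt}$ for $t\ge0$, where $k,c_k>0$ and
$\gamma_k:=k-c_kk_2\e^{kr_0}>0$. Then the conclusions of Theorem $\ref{T1}$
hold for \eqref{SL} with $\lambda=2\gamma_k$.
\end{thm}

The rate in \cite[Theorem 1.3]{BWY} is the supremum of $\gamma_k$ over a range
of admissible $k$. That theorem follows by choosing $k$ so that $2\gamma_k$
exceeds this supremum.

Theorem \ref{T1} and Corollary \ref{C} are proved in Section 2. The one change
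needed for Theorem \ref{T2} is made in Section 3.

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C}}

Let $L$ be a Lipschitz constant of $b$. Since $\lambda_2\le\lambda_1$ by
\eqref{R}, applying \eqref{A} to constant paths shows that
\begin{equation}\label{L}
\langle Z(x)-Z(y),x-y\rangle\le L|x-y|^2,\qquad
|b(\xi)-b(\eta)|\le L\|\xi-\eta\|_\infty.
\end{equation}

\begin{lem}\label{L1}
Let $X$ and $Y$ be solutions of \eqref{E} driven by the same Brownian motion,
with possibly random initial segments. Then, with $K:=\e^{\lambda r_0}$, almost
surely
\begin{equation}\label{K}
\|X_t-Y_t\|_\infty^2\le K\e^{-\lambda t}\|X_0-Y_0\|_\infty^2,\qquad t\ge0.
\end{equation}
\end{lem}

\begin{proof}
The noise cancels in $D:=X-Y$, so $D$ is $C^1$ on $[0,\infty)$. Fix $t$, and
let $m$ be the maximum of $v(s):=\e^{\lambda s}|D(s)|^2$ on $[-r_0,t]$. For
$s\in[0,t]$ we have $\e^{\lambda s}\|D_s\|_\infty^2\le Km$, so \eqref{A} and
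\eqref{R} give
$$v'(s)\le\lambda_2Km-(\lambda_1-\lambda)v(s)\le(\lambda_1-\lambda)(m-v(s)).$$
Thus $\e^{(\lambda_1-\lambda)s}(m-v(s))$ is nonnegative and nondecreasing on
$[0,t]$. If it vanishes somewhere, it vanishes at $0$. Hence the maximum $m$ is
attained in $[-r_0,0]$, and
$\e^{\lambda t}\|D_t\|_\infty^2\le Km\le K\|D_0\|_\infty^2$.
\end{proof}

In the rest of the proof of Theorem \ref{T1}, hypotheses \eqref{A} and
\eqref{R} enter only through \eqref{L} and \eqref{K}, and the value of $K$ is
irrelevant.

\begin{lem}\label{L2}
$P_t$ has a unique invariant probability measure $\mu$, and
$\mu(\e^{\varepsilon\|\cdot\|_\infty^2})<\infty$ for some $\varepsilon>0$.
\end{lem}

\begin{proof}
(a) \emph{One unit of time.} Let $X=X^0$ start from the zero segment, and put
$V(x):=\sqrt{1+|x|^2}$. Then $\nabla V(x)=x/V(x)$ has norm at most $1$ and
$\nabla^2V\le I$. By It\^o's formula and \eqref{L},
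$$\dd V(X(t))\le(c+2L\|X_t\|_\infty)\dd t+\dd M(t),$$
where $c:=|Z(0)|+|b(0)|+\frac12\|\sigma\|_{HS}^2$ and
$M(t):=\int_0^t\langle\nabla V(X(s)),\sigma\dd B(s)\rangle$. With
$M^*:=\max_{[0,1]}M$, it follows that
$$\|X_t\|_\infty\le1+c+M^*+2L\int_0^t\|X_s\|_\infty\dd s,\qquad t\in[0,1].$$
So $\|X_1\|_\infty\le\e^{2L}(1+c+M^*)$ by Gronwall's inequality. Since
$\langle M\rangle(1)\le\|\sigma\|^2$, the exponential martingale inequality
gives $\PP(M^*\ge r)\le\e^{-r^2/(2\|\sigma\|^2)}$ for $r>0$. Therefore
$\E\e^{\delta\|X_1^0\|_\infty^2}<\infty$ for some $\delta>0$.

(b) \emph{The series.} Extend $B$ to a two-sided Brownian motion. For each
integer $n\ge0$, let $X^{(n)}$ be the solution started from the zero segment at
time $-n$. Then $\zeta_n:=X_0^{(n)}$ has law $P_n^0$, and
$U_n:=\|X_{-n}^{(n+1)}\|_\infty$ has the law of $\|X_1^0\|_\infty$. Applying
\eqref{K} to $X^{(n+1)}$ and $X^{(n)}$ on $[-n,0]$, we obtain
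$$\|\zeta_{n+1}-\zeta_n\|_\infty\le w_nU_n,\qquad
w_n:=\sqrt K\e^{-\lambda n/2}.$$
As $W:=\sum_nw_n<\infty$, the series $\sum_nw_nU_n$ has finite mean. So
$\zeta_n$ converges almost surely in $\CC$ to some $\zeta$, and
$\|\zeta\|_\infty\le\sum_nw_nU_n$ because $\zeta_0=0$. Let $\mu$ be the law of
$\zeta$ and let $\varepsilon:=\delta/W^2$. The convexity of
$u\mapsto\e^{\delta u^2}$ yields
$$\mu(\e^{\varepsilon\|\cdot\|_\infty^2})
\le\sum_{n\ge0}\frac{w_n}W\,\E\e^{\delta U_n^2}
=\E\e^{\delta\|X_1^0\|_\infty^2}<\infty.$$

(c) \emph{Invariance.} Let $f$ be bounded and Lipschitz. By (b),
$P_nf(0)\to\mu(f)$. By \eqref{K}, $P_tf$ is Lipschitz with constant
$O(\e^{-\lambda t/2})$, so $P_nf\to\mu(f)$ pointwise and boundedly.
Consequently,
$$\mu(P_tf)=\lim_nP_nP_tf(0)=\lim_nP_tP_nf(0)=\mu(f),$$
and any invariant probability measure $\mu'$ satisfies
$\mu'(f)=\mu'(P_nf)\to\mu(f)$. Since bounded Lipschitz functions determine
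probability measures on $\CC$, the lemma is proved.
\end{proof}

\begin{lem}\label{L3}
Let $T:=1+r_0$. There is a constant $a>0$ such that, for all $t\ge T$,
$f\in\BB_b(\CC)$ and $\xi,\eta\in\CC$,
\begin{equation}\label{H}
|P_tf(\xi)-P_tf(\eta)|^2\le
\Big(\exp\big[a\e^{-\lambda t}\|\xi-\eta\|_\infty^2\big]-1\Big)P_tf^2(\eta).
\end{equation}
\end{lem}

\begin{proof}
Let $X=X^\eta$. Set $D=\xi-\eta$ on $[-r_0,0]$, and continue $D$ on $[0,1)$ by
solving, path by path, the ordinary differential equation
$$D'(t)=Z(X(t)+D(t))-Z(X(t))-\Big(L+\frac1{1-t}\Big)D(t).$$
The right side is continuous, and one-sided Lipschitz in $D$. So there is a
unique local solution, which depends continuously on the past of $X$ and is
therefore adapted. By \eqref{L}, $(|D|^2)'\le-2|D|^2/(1-t)$, whence
$$|D(t)|\le(1-t)|D(0)|.$$
Thus $D$ exists on all of $[0,1)$, with pathwise bounded derivative, and
extends continuously by $D=0$ on $[1,T]$.

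The process $Y:=X+D$ satisfies $Y_0=\xi$, $Y_T=X_T$ and
$$\dd Y(t)=\{Z(Y(t))+b(Y_t)\}\dd t+\sigma\{\dd B(t)+h(t)\dd t\},$$
where
$$\sigma h(t):=b(X_t)-b(Y_t)-1_{[0,1)}(t)\Big(L+\frac1{1-t}\Big)D(t).$$
We have $|\sigma h|\le(2L+1)\|\xi-\eta\|_\infty$, so
$\int_0^T|h|^2\dd t\le a_0\|\xi-\eta\|_\infty^2$ with
$a_0:=T\|\sigma^{-1}\|^2(2L+1)^2$. Hence
$$R:=\exp\Big[-\int_0^T\langle h,\dd B\rangle-\frac12\int_0^T|h|^2\dd t\Big]$$
satisfies $\E R=1$ and $\E R^2\le\e^{a_0\|\xi-\eta\|_\infty^2}$. By Girsanov's
theorem and uniqueness in law, $P_Tf(\xi)=\E[Rf(Y_T)]=\E[Rf(X_T)]$. The
Cauchy--Schwarz inequality now gives
\begin{equation}\label{H0}
|P_Tf(\xi)-P_Tf(\eta)|^2=|\E[(R-1)f(X_T)]|^2
\le\big(\e^{a_0\|\xi-\eta\|_\infty^2}-1\big)P_Tf^2(\eta).
\end{equation}
For $t\ge T$, apply \eqref{H0} at the pair $(X_{t-T}^\xi,X_{t-T}^\eta)$, bound
the exponent by \eqref{K}, and take expectations. The Markov property and
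Jensen's inequality give \eqref{H} with $a=a_0K\e^{\lambda T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) \emph{A pointwise inequality.} Take $\mu$ and $\varepsilon$ from Lemma
\ref{L2}, so that $G:=\e^{\varepsilon\|\cdot\|_\infty^2/4}$ belongs to
$L^4(\mu)$. Choose $t_1\ge T$ such that
$\rho:=4a\e^{-\lambda t}/\varepsilon\le1$ for $t\ge t_1$. By convexity,
$\e^{\rho u}-1\le\rho\e^u$. We use this in \eqref{H} with
$u=\frac\varepsilon4\|\xi-\eta\|_\infty^2
\le\frac\varepsilon2(\|\xi\|_\infty^2+\|\eta\|_\infty^2)$, and find
$$|P_tf(\xi)-P_tf(\eta)|\le\sqrt\rho\,G(\xi)G(\eta)\sqrt{P_tf^2(\eta)}.$$
Integrate with respect to $\mu(\dd\eta)$. By the Cauchy--Schwarz inequality and
the invariance of $\mu$,
\begin{equation}\label{KEY}
|P_tf(\xi)-\mu(f)|\le C_1\e^{-\lambda t/2}G(\xi)\|f\|_2,
\qquad\xi\in\CC,\ t\ge t_1,
\end{equation}
where $C_1:=2\sqrt{a/\varepsilon}\,\|G\|_2$. For $f\in L^2(\mu)$, applying this
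to $|f|\wedge n$ shows that $P_t|f|(\xi)<\infty$. So, by truncation,
\eqref{KEY} holds for every $f\in L^2(\mu)$ and every $\xi$.

(b) \emph{The $L^2$ rate and compactness.} Taking $L^2(\mu)$ norms in
\eqref{KEY} proves (3) for $t\ge t_1$. For $t<t_1$ it follows from
$\|P_tf-\mu(f)\|_2\le\|f\|_2$.

Let $t\ge t_1$ and let $f_n\to0$ weakly in $L^2(\mu)$. By \eqref{KEY}, each map
$f\mapsto P_tf(\xi)$ is a bounded linear functional on $L^2(\mu)$, so
$P_tf_n\to0$ pointwise. Again by \eqref{KEY}, the functions $P_tf_n$ are
dominated by a fixed multiple of $G$. Hence $\|P_tf_n\|_2\to0$, and $P_t$ is
compact.

(c) \emph{Hypercontractivity.} Choose $t_0\ge t_1$ with
$C_1\e^{-\lambda t_0/2}\|G\|_4\le\frac12$. For $t\ge t_0$ and $f\in L^2(\mu)$,
put $m:=\mu(f)$ and $g:=P_tf-m$. Then $\mu(g)=0$, and \eqref{KEY} applied to
$f-m$ gives $2\|g\|_4\le\|f-m\|_2$. Since $4mg^3\le2m^2g^2+2g^4$,
\begin{align*}
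\|P_tf\|_4^4=\mu((m+g)^4)&\le m^4+8m^2\mu(g^2)+3\mu(g^4)\\
&\le(m^2+4\|g\|_4^2)^2\le(m^2+\|f-m\|_2^2)^2=\|f\|_2^4.
\end{align*}
This is (1).

(d) \emph{Entropy.} Let $f\ge0$ with $\mu(f)=1$. We may assume that
$\Ent(f):=\mu(f\log f)$ is finite. By Jensen's inequality, $\Ent(P_tf)$ is
nonincreasing in $t$. Put $g:=P_{t_0}f$. The probability measure
$\pi(\dd\xi,\dd\eta):=f(\eta)P_{t_0}^\xi(\dd\eta)\mu(\dd\xi)$ has marginals
$g\mu$ and $f\mu$. Using Jensen's inequality, H\"older's inequality with
$\mu(g)=1$, and (1) in turn, we get
\begin{align*}
\tfrac34\Ent(g)-\tfrac12\Ent(f)
&=\int\log\frac{g(\xi)^{3/4}}{f(\eta)^{1/2}}\,\pi(\dd\xi,\dd\eta)\\
&\le\log\mu\big(g^{3/4}P_{t_0}\sqrt f\big)
\le\log\big\|P_{t_0}\sqrt f\big\|_4\le0.
\end{align*}
Iteration gives $\Ent(P_tf)\le(2/3)^{\lfloor t/t_0\rfloor}\Ent(f)$. This
completes (2), with $\alpha=t_0^{-1}\log\frac32$.

(e) \emph{Total variation.} Let $|f|\le1$, $t\ge T$ and
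$u:=a\e^{-\lambda t}\|\xi-\eta\|_\infty^2$. By \eqref{H},
$$|P_tf(\xi)-P_tf(\eta)|^2\le\min\{4,\e^u-1\}\le4u,$$
which is (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Apply $2uv\le\e^{-r_0\gamma}u^2+\e^{r_0\gamma}v^2$ to $u=\|\xi-\eta\|_\infty$
and $v=|\xi(0)-\eta(0)|$. This gives \eqref{A} with
$\lambda_2=k_2\e^{-r_0\gamma}$ and
$\lambda_1=2k_1-k_2\e^{r_0\gamma}=k_1+\gamma$. For $\lambda=2\gamma$, condition
\eqref{R} then holds with equality.
\end{proof}

\section{Proof of Theorem \ref{T2}}

The drift of \eqref{SL} is Lipschitz on $\CC$. So \eqref{SL} is a well-posed
equation of the form \eqref{E} with $Z=0$, and \eqref{L} holds for some $L$. By
Section 2, it remains only to check \eqref{K} for $\lambda=2\gamma_k$ and some
$K$.

Let $D:=X-Y$ for two solutions driven by the same noise. Treating the initial
segment as a forcing term, we write
$$D'(t)=\int1_{\{t+\theta\ge0\}}\nu(\dd\theta)D(t+\theta)+\phi(t),$$
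where $|\phi(t)|\le k_2\|D_t\|_\infty+c\,1_{[0,r_0]}(t)\|D_0\|_\infty$ and $c$
depends only on $\nu$. Variation of constants gives
$$D(t)=\Gamma(t)D(0)+\int_0^t\Gamma(t-s)\phi(s)\dd s,\qquad t\ge0,$$
as both sides solve the same linear equation with the same initial value. By
the bound on $\Gamma$, there is a constant $c'$ such that
\begin{align*}
\e^{kt}\|D_t\|_\infty&\le\e^{kr_0}\max_{-r_0\le s\le t}\e^{ks}|D(s)|\\
&\le c'\|D_0\|_\infty+c_kk_2\e^{kr_0}\int_0^t\e^{ks}\|D_s\|_\infty\dd s.
\end{align*}
Gronwall's inequality yields
$\|D_t\|_\infty\le c'\e^{-\gamma_kt}\|D_0\|_\infty$, as required. \qed

\end{document}
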